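\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{Ex}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sqe}{\subseteq}
\DeclareMathOperator{\inte}{int}

\title{On finite approximations of locally compact\\ fields and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glebsky, Gordon and Henson proved that a non-discrete locally compact
field is not approximable by finite associative rings. We give a short
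proof that uses only compactness and the fact that the powers of an
element of a finite semigroup repeat. It yields more: the multiplication
of the field, taken alone, is not approximable by finite semigroups. For
example, no finite associative system simulates real multiplication on
$[-17,17]$ with accuracy $0.1$.

The argument also covers abstract approximability. In an independent
last section we give a direct proof of the same authors' theorem on
positive bounded formulas.
\end{abstract}

\section{Introduction}

A computer replaces the field $\R$ by a finite system whose operations
agree with the true ones, up to a small error, on a large interval. In
the usual systems rounding destroys the associative laws. Could a better
design preserve them?

Glebsky, Gordon and Henson \cite{ggh} made this question precise for all
locally compact algebras. They proved that no non-discrete locally
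compact field is approximable by finite associative rings, commutative
or not \cite[Theorem 1]{ggh}. Our main purpose is to give an elementary
proof of this theorem.

Earlier, Gordon and Rezvova \cite{gr} had shown that $\R$, with
inversion in the signature, is not approximable by finite fields. The
proof in \cite{ggh} turns ring approximations of a field $K$ into
semigroup approximations of the group of maps $x\mapsto ax+b$ of $K$.
This group is not unimodular, and a contradiction comes from two further
theorems. First, a locally compact group that is approximable by finite
semigroups is approximable by finite groups; this is proved in \cite{gg}
using the structure theory of finite semigroups. Second, a group that is
approximable by finite groups is unimodular \cite{gr} \cite{gg}; the
proof in \cite{gg} constructs the Haar integral from a hyperfinite
approximation. We know of no earlier proof that is substantially
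simpler. Zilber \cite{zi} has recently shown that finite fields do
approximate $\R$ under a different definition, which we do not consider.

Our proof needs neither of these two theorems. It also makes no use of
Haar measure, of a norm on $K$, or of nonstandard analysis. The idea is
the following. Let an element $a$ of the finite system represent a small
nonzero number. Left multiplication by $a$ makes elements near $1$
small, and it keeps small elements small. If $x$ is near $1$, we can
bring $ax$ back near $1$ by multiplying on the \emph{right} by an
approximate reciprocal. This can be repeated indefinitely: errors do not
accumulate, because the reciprocal is chosen afresh each time. By
associativity, for every $m$ there is an element near $1$ of the form
$a^mw$. But in a finite semigroup, when $m$ is large, such an element is
fixed by a positive power of $a$. So it is small as well as near $1$,
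which is absurd.

The complete proof is in section 2. Its algebraic step (Lemma
\ref{semigroup}) adapts the classical argument that finite semigroups
are stable, in which one iterates an equation $x=axy$; for stability see
\cite[Appendix A.2]{rs}. The addition of the finite system is never
used, so we obtain a statement about the semigroup $\la K,\times\ra$.
Here the point $0$ is essential, since the group $K\setminus\{0\}$, like
every locally compact abelian group, is approximable by finite groups
\cite{go}.

The other two sections are supplements. In section 3 we derive from the
same lemma the nonstandard strengthening stated in
\cite[Proposition 8]{ggh}. In section 4 we prove another principal
result of that paper, the theorem on positive bounded formulas
\cite[Theorem 4]{ggh}, without hyperfinite approximations. Results of
\cite{ggh} are numbered as in its arXiv version.

\section{Approximation of locally compact fields}

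Let $\A$ be an algebra with finitely many operations on a set $A$.
Assume that $A$ has a locally compact Hausdorff topology, given by a
uniformity $\W$, and that the operations are continuous. For a symmetric
$W\in\W$, points $u,v$ are $W$-close if $\la u,v\ra\in W$. We recall the
definition from \cite{ggh}.

\begin{Def}\label{appr}
Let $C\sqe A$ be compact and $W\in\W$ symmetric. Let $\A_f$ be a finite
algebra of the same signature as $\A$, and $j\colon A_f\to A$ any map.
The pair $\la\A_f,j\ra$ is a $(C,W)$-approximation of $\A$ if
\begin{enumerate}
\item[(G)] every point of $C$ is $W$-close to a point of $j(A_f)$;
\item[(H)] for every $n$-ary operation $g$, with interpretation $g_f$ in
$\A_f$, the points $j(g_f(\bar b))$ and $g(j(\bar b))$ are $W$-close
whenever $j(\bar b)\in C^n$ and $g(j(\bar b))\in C$.
\end{enumerate}
The algebra $\A$ is approximable by a class of finite algebras if for
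all $C$ and $W$ it has a $(C,W)$-approximation with $\A_f$ in that
class.
\end{Def}

A $(C,W)$-approximation remains one if $C$ is decreased or $W$ is
increased.

A locally compact field $K$ is a Hausdorff topological field, and it is
given its additive uniformity. For a symmetric neighborhood $N$ of $0$
we speak of $(C,N)$-approximations, meaning that
$W=\{\la u,v\ra\mid u-v\in N\}$. Sums, products and inverses of subsets
of $K$ are taken elementwise.

\begin{rem}
There is also a definition in \cite{ggh} in which two points are close
if they lie in one member of a given finite open covering of $C$. Our
result applies to it as well. Indeed, cover $C$ by finitely many
translates of a relatively compact open set $O$ with $O-O\sqe N$; then
close points differ by an element of $N$.
\end{rem}

\begin{rem}
Theorem 1 of \cite{ggh} is worded for ``infinite'' locally compact
fields, and this must be read as ``non-discrete''. The proof there uses
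the fact that multiplication changes the additive Haar measure, which
fails for discrete fields. In fact every infinite discrete field $K$
\emph{is} approximable by finite fields, by a well-known argument going
back to Mal'cev. Given a finite $C\sqe K$, let $R$ be the ring generated
by $1$, $C$ and the inverses of the nonzero elements of $C-C$. Let
$\pi\colon R\to F$ be the quotient by a maximal ideal. Then $\pi$ is
injective on $C$, and $F$ is finite, being a field that is finitely
generated as a ring. Put $j(\pi(c))=c$ for $c\in C$, and let $j$ send
the rest of $F$ outside $C$. Then (G) and (H) hold with no error.
\end{rem}

\begin{Th}\label{main}
Let $K$ be a non-discrete locally compact field. There are a compact set
$C\sqe K$ and a compact symmetric neighborhood $N$ of $0$ such that
$\la K,\times\ra$ has no $(C,N)$-approximation by a finite semigroup. In
particular, $K$ is not approximable by finite associative rings.
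\end{Th}

Finiteness and associativity are used only in the following lemma.

\begin{Lm}\label{semigroup}
Let $S$ be a finite semigroup, $a\in S$, and $X,Y\sqe S$ with
$X\neq\emptyset$. Assume that
\begin{enumerate}
\item[(i)] $a(X\cup Y)\sqe Y$;
\item[(ii)] for every $x\in X$ there is $y\in S$ such that $axy\in X$.
\end{enumerate}
Then $X\cap Y\neq\emptyset$.
\end{Lm}

\noindent
{\bf Proof} Since $S$ is finite, $a^{k+m}=a^m$ for some $k,m\geq1$.
Starting from any element of $X$ and applying (ii) $m$ times, we obtain
an element $x\in X$ of the form $a^mw$ with $w\in S$. Then $x=a^kx$, and
$a^kx\in Y$ by (i). \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{main}} Fix disjoint compact neighborhoods $U$
of $1$ and $V$ of $0$. Since $U\cup V$ is compact,
$t(U\cup V)\sqe\inte V$ for all $t$ close enough to $0$. Since $K$ is
not discrete, we can fix such a $t\neq0$. Now take a compact symmetric
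neighborhood $N$ of $0$ so small that
\begin{align}
(t+N)(U\cup V)+N&\sqe V, \label{one}\\
D:=(t+N)U+N&\sqe K\setminus\{0\}, \label{two}\\
1+VN+N&\sqe U. \label{three}
\end{align}
This is possible because, with $\{0\}$ in place of $N$, each left side
lies in the interior of the right side. By continuity and the
compactness of $U$ and $V$ (the tube lemma), the same is true for all
small enough $N$. The set $D$ is compact and omits $0$, so
$$
C=U\cup V\cup(t+N)\cup(D^{-1}+N)
$$
is compact.

Suppose that $\la S,j\ra$ is a $(C,N)$-approximation of
$\la K,\times\ra$, where $S$ is a finite semigroup. Put $X=j^{-1}(U)$
and $Y=j^{-1}(V)$. Since $1+N\sqe U$, condition (G) shows that
$X\neq\emptyset$. It also gives $a\in S$ with $j(a)\in t+N$. We check
the hypotheses of Lemma \ref{semigroup}.

(i) Let $x\in X\cup Y$. Then $j(a),j(x)\in C$, and
$j(a)j(x)\in V\sqe C$ by (\ref{one}). By (H) and (\ref{one}),
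\begin{equation}\label{four}
j(ax)\in j(a)j(x)+N\sqe V.
\end{equation}
Thus $ax\in Y$.

(ii) Let $x\in X$ and put $z=j(ax)$. By (\ref{four}), $z\in D\cap V$. So
$z^{-1}\in C$, and (G) gives $y\in S$ with $j(y)\in z^{-1}+N$. Then
$z,j(y)\in C$, and $zj(y)\in1+VN\sqe U\sqe C$. By (H) and (\ref{three}),
$$
j(axy)\in zj(y)+N\sqe1+VN+N\sqe U.
$$
Thus $axy\in X$.

By the lemma $X$ meets $Y$, which is impossible since
$U\cap V=\emptyset$. The assertion about rings follows by forgetting the
addition. \hfill$\Box$

\medskip
The sets in this proof are easy to write down.

\begin{Ex}
For $K=\R$ take $U=[0.8,1.2]$, $V=[-0.6,0.6]$, $t=0.3$ and
$N=[-0.1,0.1]$. The left sides of (\ref{one}), (\ref{two}) and
(\ref{three}) are $[-0.34,0.58]$, $[0.06,0.58]$ and $[0.84,1.16]$, and
$C\sqe[-17,17]$. Hence multiplication is non-associative in every finite
system that approximates $\R$ on $[-17,17]$ with accuracy $0.1$, however
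overflow is handled.
\end{Ex}

\begin{Ex}
For $K=\Q_p$ take $U=1+p\Z_p$, $V=p\Z_p$, $t=p$ and $N=p^2\Z_p$. Then
$D=p+p^2\Z_p$ and $C\sqe p^{-1}\Z_p$. Hence no finite semigroup
approximates multiplication on $p^{-1}\Z_p$ with error at most $p^{-2}$.
By contrast, the rings $\Z/p^n\Z$ approximate $\Z_p$ arbitrarily well.
\end{Ex}

\section{Abstract approximability}

In this section we work in a $\lambda^+$-saturated nonstandard universe,
where $\lambda$ is an infinite cardinal. Following \cite{ggh},
$\la K,\times\ra$ is \emph{abstractly approximable} by finite semigroups
if there exist
\begin{itemize}
\item a hyperfinite semigroup $T$ and an equivalence relation $\rho$ on
$T$ that is an intersection of at most $\lambda$ internal sets;
\item a subsemigroup $T_b$ that is a union of at most $\lambda$ internal
sets and is also a union of $\rho$-classes;
\item a surjective homomorphism $\iota\colon T_b\to\la K,\times\ra$
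whose fibers are $\rho$-classes,
\end{itemize}
which determine the topology of $K$ as follows. For an internal
$F\sqe T_b$ put $F^\flat=\{u\in K\mid\iota^{-1}(u)\sqe F\}$. Then, for
each $z\in K$, the sets $F^\flat$ that contain $z$ form a base of
neighborhoods of $z$.

To apply Lemma \ref{semigroup} we need internal sets $X$ and $Y$. They
are supplied by a routine saturation argument.

\begin{Lm}\label{between}
In this situation, if $L\sqe O\sqe K$ with $L$ compact and $O$ open,
then $\iota^{-1}(L)\sqe F\sqe\iota^{-1}(O)$ for some internal $F$.
\end{Lm}

\noindent
{\bf Proof} Write $\rho=\bigcap\G$, where $\G$ is a family of at most
$\lambda$ internal relations on $T$, closed under finite intersections.
Let $z=\iota(\alpha)\in L$, and choose an internal $E\sqe T_b$ with
$z\in E^\flat\sqe O$. There is $G\in\G$ with $G(G(\alpha))\sqe E$.
Otherwise saturation would give $\beta$ and $\gamma\notin E$ with
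$\alpha\,\rho\,\beta\,\rho\,\gamma$, whereas $\rho(\alpha)\sqe E$.

Put $F_z=G(\alpha)$. Every $\beta\in F_z$ satisfies
$\rho(\beta)\sqe E$, so $F_z\sqe\iota^{-1}(O)$. Since
$\rho(\alpha)\sqe F_z$, the set $F_z^\flat$ is a neighborhood of $z$.
Finitely many of these neighborhoods cover $L$; let $F$ be the union of
the corresponding $F_z$. \hfill$\Box$

\begin{Prop}
If $K$ is a non-discrete locally compact field, then $\la K,\times\ra$
is not abstractly approximable by finite semigroups. Hence $K$ is not
abstractly approximable by finite associative rings.
\end{Prop}

\noindent
{\bf Proof} Suppose that $T,\rho,T_b,\iota$ exist. Take $U,V,t$ as in
the proof of Theorem \ref{main}, and $a\in T_b$ with $\iota(a)=t$. By
Lemma \ref{between} there are internal sets $X,Y$ such that
$$
\iota^{-1}(1)\sqe X\sqe\iota^{-1}(U),\qquad
\iota^{-1}\bigl(t(U\cup V)\bigr)\sqe Y\sqe\iota^{-1}(V).
$$
They are disjoint, $X\neq\emptyset$, and $a(X\cup Y)\sqe Y$. If
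$x\in X$, then $\iota(ax)\neq0$, and $axy\in X$ for any $y$ with
$\iota(y)=\iota(ax)^{-1}$. This contradicts Lemma \ref{semigroup},
transferred to $T$. \hfill$\Box$

\section{Positive bounded formulas}

We return to an arbitrary algebra $\A$ as in Definition \ref{appr} and
recall some more notions from \cite{ggh}. A \emph{positive bounded
formula} $\f(\bar x)$ has the form
$$
(Q_1y_1\in C_1)\dots(Q_my_m\in C_m)\,\psi(\bar x,\bar y),
$$
where $\psi$ is a disjunction of conjunctions of equations between
terms. The set $C_i$ is compact if $Q_i=\exists$, and it is open and
relatively compact if $Q_i=\forall$. A \emph{strong approximation} of
$\f$ is obtained by two changes. Each $C_i$ is replaced by a set $C_i'$
of the same kind, with $C_i\sqe\inte C_i'$ if $Q_i=\exists$ and
$\overline{C_i'}\sqe C_i$ if $Q_i=\forall$. Each equation $s_1=s_2$ is
replaced by $\la s_1,s_2\ra\in W$, for one $W\in\W$.

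In $\la\A_f,j\ra$ a quantifier bounded by $B$ ranges over $j^{-1}(B)$,
and $\la s_1,s_2\ra\in W$ refers to the $j$-images of the values of the
terms. Any finitely many strong approximations of $\f$ are implied by a
single one: intersect the sets $W$, intersect the bounds of each
$\exists$, and take the union of the bounds of each $\forall$.

We say that a property holds \emph{eventually} if, for some $C$ and $W$,
it holds in all $(C,W)$-approximations. A finite conjunction of such
properties also holds eventually. This notion is not vacuous, since a
$(C,W)$-approximation always exists: take a nonempty finite subset of
$A$ satisfying (G), round values that lie in $C$ to $W$-close points of
this subset, and define the other values arbitrarily.

A formula $\chi(\bar x)$ is \emph{true near} $\bar a\in A^n$ if $\bar a$
has a neighborhood $P$ such that, eventually, $\A_f\models\chi(\bar b)$
for all $\bar b$ with $j(\bar b)\in P$.

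\begin{Th}\label{positive}
Let $\f(\bar x)$ be a positive bounded formula and $\bar a\in A^n$. Then
$\A\models\f(\bar a)$ iff every strong approximation of $\f$ is true
near $\bar a$.
\end{Th}

In \cite[Theorem 4]{ggh} a single pair $\la C_0,W_0\ra$ with
$W_0(a_i)\sqe C_0$ specifies both the precision of the approximations
and the neighborhood $\prod_iW_0(a_i)$. That condition is equivalent to
ours, since we may shrink $W_0$ and then enlarge $C_0$. The proof below
is an induction of the kind familiar from the positive bounded logic of
normed structures \cite{hi}.

\medskip\noindent
{\bf Proof} We begin with four observations.

(a) \emph{A nonempty open set eventually meets $j(A_f)$.} This follows
from (G). In particular, a formula and its negation cannot both be true
near $\bar a$.

(b) \emph{If $s$ is a term and $O$ is an open set containing
$s(\bar a)$, then $\bar a$ has a neighborhood $P$ such that, eventually,
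$j(\bar b)\in P$ implies $j(s_f(\bar b))\in O$.} For a basic operation
$g$, choose a compact neighborhood $L\sqe O$ of $g(\bar a)$, a symmetric
$W$ with $W(L)\sqe O$, and a compact neighborhood $P=\prod P_i$ of
$\bar a$ with $g(P)\sqe L$. Then apply (H) with $C=L\cup\bigcup P_i$.
The general case follows by composition.

(c) \emph{If $\chi$ is true near $\la\bar a,u\ra$ and $u\in\inte B$,
then $(\exists y\in B)\chi$ is true near $\bar a$.} Apply (a) to a small
open neighborhood of $u$ inside $B$.

(d) \emph{If $\chi$ is true near $\la\bar a,u\ra$ for every $u$ in a
compact set $L$, then $(\forall y\in B)\chi$ is true near $\bar a$ for
some compact $B$ with $L\sqe\inte B$.} Take open neighborhoods
$P_u\times O_u$ that witness the hypothesis. Cover $L$ by finitely many
$O_u$, choose $B$ inside their union, and intersect the corresponding
$P_u$.

By (a), it is enough to prove the following two statements.
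\begin{enumerate}
\item[(T)] If $\A\models\f(\bar a)$, then every strong approximation of
$\f$ is true near $\bar a$.
\item[(F)] If $\A\not\models\f(\bar a)$, then the negation of some
strong approximation of $\f$ is true near $\bar a$.
\end{enumerate}

We use induction on $m$. If $s_1(\bar a)=s_2(\bar a)$, then by (b) the
formula $\la s_1,s_2\ra\in W$ is true near $\bar a$ for every $W$. If
$s_1(\bar a)\neq s_2(\bar a)$, then by (b) and the Hausdorff property
its negation is true near $\bar a$ for all small enough $W$. Taking
finite conjunctions and disjunctions, we obtain the case $m=0$.

Let $\f=(\forall y\in C_1)\tau$. For (T), apply the induction hypothesis
and (d) with $L=\overline{C_1'}\sqe C_1$. For (F), take $u\in C_1$ at
which $\tau(\bar a,u)$ fails, and a strong approximation $\chi$ of
$\tau$ with $\neg\chi$ true near $\la\bar a,u\ra$. Choose an open
$C_1'\ni u$ with $\overline{C_1'}\sqe C_1$, and apply (c) to $\neg\chi$
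and $B=C_1'$.

Let $\f=(\exists y\in C_1)\tau$. For (T), apply the induction hypothesis
and (c) to a witness $u\in C_1\sqe\inte C_1'$. For (F), each $u\in C_1$
has a strong approximation $\chi_u$ of $\tau$ with $\neg\chi_u$ true
near $\la\bar a,u\ra$, and hence near $\la\bar a,v\ra$ for all $v$ in a
neighborhood of $u$. Cover $C_1$ by finitely many of these
neighborhoods, and let $\chi$ be a strong approximation of $\tau$ that
implies the corresponding $\chi_u$. Apply (d) to $\neg\chi$ and $L=C_1$,
and put $C_1'=B$. \hfill$\Box$

\end{document}
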